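\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\def\syz{{\rm syz}}
\def\ev{{\rm even}}
\def\m{\mathfrak{m}}
\def\lto{\longrightarrow}

\begin{document}

\title{Local rings whose residue field has finite syzygy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a Noetherian local ring. We show that the syzygies of $k$ are built from finitely many indecomposable modules if and only if Golod's formula for the Poincar\'e series holds after finitely many exterior variables are adjoined to the Koszul complex, if and only if $\Ext_R(k,k)$ is free of finite rank over a free subalgebra. In residue characteristic $2$ these rings are exactly the Golod rings. In every other characteristic there are more, beginning in embedding dimension $4$.
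\end{abstract}
\maketitle

\section{Introduction}

A minimal free resolution over a singular local ring is usually infinite, and one would like to know when it is nevertheless assembled from finitely many pieces. In this paper we answer that question for the resolution of the residue field.

Throughout, $(R,\m,k)$ is a Noetherian local ring of embedding dimension $e$, and $K$ is the Koszul complex on a minimal generating set of $\m$. We say that $k$ has \emph{finite syzygy type} if there is a finite set of indecomposable modules such that each $\syz_i^R(k)$ is a direct sum of copies of them. Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich \cite[Theorem 1.1]{CDEKPU} discovered that this is so when $R$ is Golod. They proved that in this case
\begin{equation}\label{golodrec}
\syz_i^R(k)\cong\bigoplus_{j=1}^{e}\syz_{i-j-1}^R(k)^{h_j(K)}
\end{equation}
for all $i>e$, where $h_j(K)=\dim_kH_j(K)$. Cuong and Kobayashi \cite[Theorem 3.10]{CK} showed that \eqref{golodrec} for $i=e+1$ characterizes Golod rings, and they asked whether weaker decomposition properties do so as well \cite[Questions 3.11 and 3.12]{CK}. Their theorem prescribes both the index and the multiplicities. To our knowledge, no non-Golod ring whose residue field has finite syzygy type was known, nor was any structure theorem for such rings.

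The answer involves complexes slightly larger than $K$. An \emph{exterior Tate complex} of $R$ is a DG $R$-algebra $C$ with $H_0(C)=k$ whose underlying algebra is an exterior algebra on finitely many variables $T_1,\dots,T_q$ of positive odd degrees. Such a complex arises from $R$ by killing cycles of even degree, as in \cite{Ta57}. It is a free complex of length $\ell(C)=\sum|T_i|$, and each $H_j(C)$ is a $k$-vector space of finite dimension $h_j(C)$. Set
$$
N_C(t)=\prod_{i=1}^q(1+t^{|T_i|}),\qquad D_C(t)=1-\sum_{j\ge1}h_j(C)\,t^{j+1}.
$$
The Poincar\'e series $P(t)$ of $k$ is coefficientwise at most $N_C/D_C$, and we call $C$ \emph{Golod} if equality holds. Thus $R$ is a Golod ring exactly when $K$ is Golod. We call $R$ \emph{virtually Golod} if some exterior Tate complex of $R$ is Golod.

Let $\pi=\pi(R)$ be the homotopy Lie algebra of $R$, whose enveloping algebra is $\Ext_R(k,k)$. Our main result is:

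\begin{thm}\label{main}
For a Noetherian local ring $(R,\m,k)$ the following are equivalent$\,:$
\begin{enumerate}[label={\rm(\arabic*)}]
\item The residue field $k$ has finite syzygy type.
\item For some $n$ and some $(a_0,\dots,a_n)\neq(b_0,\dots,b_n)$ there is an isomorphism
$$\bigoplus_{i=0}^n\syz_i^R(k)^{a_i}\cong\bigoplus_{i=0}^n\syz_i^R(k)^{b_i}.$$
\item For some $n\ge2$ the graded Lie algebra $\pi^{\ev}+\pi^{\ge n}$ is free.
\item The algebra $\Ext_R(k,k)$ is a free right module of finite rank over a graded subalgebra that is a tensor algebra.
\item The ring $R$ is virtually Golod.
\end{enumerate}
If $C$ is a Golod exterior Tate complex of $R$, then for every $i>\ell(C)$
\begin{equation}\label{rec}
\syz_i^R(k)\cong\bigoplus_{j=1}^{\ell(C)}\syz_{i-j-1}^R(k)^{h_j(C)}.
\end{equation}
\end{thm}

So a single relation among the syzygies of $k$, of any shape and at any stage, forces a recurrence. The central step is $(2)\Rightarrow(3)$ (see Theorem~\ref{free}). Outside the class of virtually Golod rings, finiteness fails at every step of the resolution:

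\begin{cor}\label{dichotomy}
If $R$ is complete and not virtually Golod, then every syzygy of $k$ has an indecomposable summand that occurs in no earlier syzygy of $k$.
\end{cor}

Condition (3) lies between two known ones. By results of Avramov and L\"ofwall, $R$ is Golod if and only if $\pi^{\ge2}$ is free \cite{Av86,Lo86}. Avramov \cite{Av94} calls $R$ generalized Golod if some $\pi^{\ge n}$ is free; equivalently, a partial acyclic closure, in which variables of both parities occur, is a Golod DG algebra. Our definition is modeled on his. Complete intersections of codimension at least $2$ are generalized Golod but not virtually Golod. Condition (4) was suggested by the theorem of Muller and Schupp \cite{MS85} that describes virtually free groups by the finiteness of the types of components left when a ball is deleted from the Cayley graph. Our proofs use no group theory.

In many situations Theorem~\ref{main} gives a full converse to the finiteness theorem of \cite{CDEKPU}.

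\begin{thm}\label{converse}
Suppose that one of the following holds$\,:$
\begin{enumerate}[label={\rm(\alph*)}]
\item The field $k$ has characteristic $2$.
\item $e-\depth R\le3$.
\item $R$ is the localization at the homogeneous maximal ideal of a Koszul algebra, or of a polynomial ring over $k$ modulo a monomial ideal.
\end{enumerate}
Then $k$ has finite syzygy type if and only if $R$ is Golod.
\end{thm}

Both (a) and (b) are sharp:

\begin{thm}\label{examples}
Let $k$ be a field of characteristic different from $2$ and let $r\ge1$. There is a graded Artinian $k$-algebra of embedding dimension $4$ that is virtually Golod but not Golod, and over which the syzygies of $k$ have at least $2r+1$ non-isomorphic indecomposable summands.
\end{thm}

By comparison, the conjecture in \cite[Section 1]{CDEKPU} allows at most five indecomposable summands over an Artinian Golod ring of embedding dimension $4$. For $r=1$ our ring is $k[x_1,\dots,x_4]/I$ with
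\begin{align*}
I={}&(x_1x_2^2,\ x_1^2x_2-x_2x_3^2,\ x_2^2x_3-x_3x_4^2,\ x_3^2x_4)\\
&+(x_1,x_2,x_3,x_4)^2(x_1^2,x_2^2,x_3^2,x_4^2).
\end{align*}
Writing $\syz_i$ for $\syz_i^R(k)$, we find in Example~\ref{small} that
$$
\syz_8\cong\syz_6^{23}\oplus\syz_5^{56}\oplus\syz_4^{48}\oplus\syz_3^{35}\oplus\syz_2^{56}\oplus\m^{48}\oplus k^{13}.
$$

We can also say how far the hypothesis of Cuong and Kobayashi may be relaxed. The multiplicities cannot be left unspecified: there is a non-Golod ring over which $\syz_{e+1}^R(k)$ is a direct sum of copies of $\syz^R_0(k),\dots,\syz^R_{e-1}(k)$ (see Example~\ref{fiber}). The index, on the other hand, is irrelevant:

\begin{prop}\label{late}
If \eqref{golodrec} holds for one $i>e$, then $R$ is Golod.
\end{prop}

Our method compares isomorphism classes and does not see the sizes of the summands, so it leaves the following open.

\begin{ques}
Suppose that $R$ is complete and that the indecomposable summands of the syzygies of $k$ have bounded numbers of generators. Is $R$ virtually Golod?
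\end{ques}

\section{The recurrence given by an exterior Tate complex}\label{sec2}

From now on $F$ is the minimal free resolution of $k$ and $\beta_i=\rank F_i$. We write $\Sigma$ for the shift of complexes. The first lemma isolates the last step in the proof of \cite[Theorem 1.1]{CDEKPU}.

\begin{lem}\label{tail}
Suppose that a morphism of complexes $F\to\bigoplus_{j\ge1}(\Sigma^jF)^{m_j}$ is bijective in degrees $>\ell$. Then $\syz_i^R(k)\cong\bigoplus_{j=1}^i\syz_{i-j}^R(k)^{m_j}$ for $i>\ell$, and $k$ has finite syzygy type.
\end{lem}

\begin{proof}
Compare the cokernels of the differentials from degree $i+1$ to degree $i$. By induction, every syzygy is a direct sum of copies of the first $\ell+1$, and each of these is a finite direct sum of indecomposable modules.
\end{proof}

The next proof includes a numerical criterion for formality that also appears in \cite[Theorem 1.2]{KM}.

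\begin{prop}\label{serre}
Let $C$ be an exterior Tate complex of $R$. Then $P\le N_C/D_C$ coefficientwise. If $C$ is Golod, then$\,:$
\begin{enumerate}[label={\rm(\alph*)}]
\item Every cycle of positive degree lies in $\m C$.
\item The product of any two elements of $H_{>0}(C)$ is zero.
\item The isomorphisms \eqref{rec} hold, and $k$ has finite syzygy type.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline C$ be the kernel of $C\to k$. It is a DG ideal with $H(\overline C)=H_{>0}(C)$. Consider the exact sequence
\begin{equation}\label{ses}
0\lto\overline C\otimes_RF\stackrel{\iota}{\lto}C\otimes_RF\lto k\otimes_RF\lto0.
\end{equation}
We have $H(C\otimes F)\cong H(C\otimes k)$. Filtering by the degree in $F$ gives a spectral sequence with first page $H(\overline C)\otimes F$ that converges to $H(\overline C\otimes F)$. Hence
\begin{align*}
\beta_i&\le\dim_kH_i(C\otimes k)+\dim_kH_{i-1}(\overline C\otimes F)\\
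&\le\rank C_i+\sum_{j\ge1}h_j(C)\beta_{i-j-1}.
\end{align*}
This says that $D_CP\le N_C$, and the first assertion follows because $1/D_C$ has non-negative coefficients.

Suppose that $C$ is Golod, so that both inequalities are equalities for all $i$. The first equality gives $H(\iota)=0$. The second shows that $C\otimes k$ has zero differential and that the spectral sequence degenerates. In particular the edge map
$$\epsilon\colon H(\overline C)\lto H(\overline C\otimes F),\qquad[x]\longmapsto[x\otimes1],$$
is injective. Let $x,y\in C$ be cycles of positive degree. Since $H(\iota)=0$, we may write $x\otimes1=\partial\xi$ with $\xi\in C\otimes F$.

\smallskip
\noindent{\bf(a):} The image of $x$ in $C\otimes k$ is a boundary, hence zero.

\smallskip
\noindent{\bf(b):} The element $y\xi$ lies in $\overline C\otimes F$ and has boundary $\pm yx\otimes1$. Thus $\epsilon[yx]=0$, and so $[yx]=0$.

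\smallskip
\noindent{\bf(c):} Let $G$ be a minimal free resolution of the complex $\overline C$. Then $H(\overline C\otimes F)\cong G\otimes k$, and $\epsilon$ is induced by $G\to G\otimes k$. Composing this map with a $k$-linear left inverse of $\epsilon$ gives a quasi-isomorphism $G\to H(\overline C)$. Therefore the connecting morphism $k\to\Sigma\overline C$ in the derived category is represented by a morphism of complexes
$$\theta\colon F\lto\bigoplus_{j\ge1}(\Sigma^{j+1}F)^{h_j(C)}.$$
The map $\theta\otimes k$ is the connecting map in the homology sequence of \eqref{ses}. As $H(\iota)=0$, it is surjective with kernel $C\otimes k$. By Nakayama's Lemma $\theta$ is bijective in degrees $>\ell(C)$, and Lemma~\ref{tail} applies.
\end{proof}

To recognize Golod complexes we use the simplest case of Golod's construction \cite{Go62}.

\begin{lem}\label{criterion}
Let $C$ be an exterior Tate complex with $\partial C\subset\m C$. Suppose that a basis of $H_{>0}(C)$ is represented by cycles $z_\lambda\in\m C$ with $z_\lambda z_\mu=0$ for all $\lambda,\mu$. Then $C$ is Golod.
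\end{lem}

\begin{proof}
Let $V$ be a free $R$-module with basis elements $v_\lambda$ of degrees $|z_\lambda|+1\ge2$, and let $G$ be the tensor product of $C$ with the tensor algebra of $V$. Extend the differential of $C=C\otimes1$ by setting, for every word $w$,
$$\partial(c\otimes v_\lambda w)=\partial c\otimes v_\lambda w+(-1)^{|c|}cz_\lambda\otimes w.$$
The hypotheses give $\partial^2=0$ and $\partial G\subset\m G$, and clearly $H_0(G)=k$. Splitting off the last letter of a word yields an exact sequence of complexes
$$0\lto C\lto G\lto G\otimes V\lto0.$$
Let $i\ge1$, and assume that $H_j(G)=0$ for $0<j<i$. Then $H_j(G\otimes V)=k\otimes V_j$ for $j\le i+1$. This is zero for $j=1$, and for $2\le j\le i+1$ the connecting map takes it bijectively onto $H_{j-1}(C)$. Hence $H_i(G)=0$. So $G$ is the minimal free resolution of $k$, and its ranks are the coefficients of $N_C/D_C$.
\end{proof}

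The last lemma of this section measures how far a Golod complex is from $K$.

\begin{lem}\label{chain}
Let $C$ be a Golod exterior Tate complex. There is a chain of exterior Tate complexes
$$K=C^{(0)}\subset C^{(1)}\subset\dots\subset C^{(r)}=C$$
in which $C^{(p)}$ arises from $C^{(p-1)}$ by adjoining one variable of degree $n_p\ge3$ to kill a cycle $z_p$. If $Z_p(t)$ is the Hilbert series of $[z_p]\cdot H_{>0}(C^{(p-1)})$, then
$$D_{C^{(p)}}=(1+t^{n_p})\,D_{C^{(p-1)}}+t(1+t)\,Z_p.$$
\end{lem}

\begin{proof}
The coefficient of $t$ in $P=N_C/D_C$ shows that $C$ has exactly $e$ variables of degree $1$. Their boundaries generate $\m$, so they generate a copy of $K$. Adjoining the other variables in order of increasing degree gives the chain.

Fix $p$ and write $C'=C^{(p-1)}$, $n=n_p$, and $z_p=\partial T$. If $z_p=\partial b$ with $b\in C'$, then $T-b$ is a cycle outside $\m C$, contradicting Proposition~\ref{serre}(a). So $[z_p]\ne0$, and $[z_p]\cdot H(C')$ has Hilbert series $t^{n-1}+Z_p$. Up to sign, multiplication by $[z_p]$ is the connecting map of
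$$0\lto C'\lto C^{(p)}\lto\Sigma^nC'\lto0.$$
The Hilbert series $H'$ of $H(C')$ and $H$ of $H(C^{(p)})$ therefore satisfy
$$H=(1+t^n)H'-(1+t)(t^{n-1}+Z_p).$$
Now substitute into $D_{C^{(p)}}=1+t-tH$ and use $D_{C'}=1+t-tH'$.
\end{proof}

\section{\texorpdfstring{$\pi^{\ev}+\pi^{\ge n}$}{The Lie subalgebra} is free}\label{sec3}

In this section we write $E=\Ext_R(k,k)$ and prove:

\begin{thm}\label{free}
If there is an isomorphism as in Theorem~\ref{main}{\rm(2)}, then $\pi^{\ev}+\pi^{\ge n}$ is free, for the same $n$.
\end{thm}

We use the following facts, which hold in every characteristic; see \cite[Theorem 6.3.5, Section 10.1 and Theorem 10.2.1]{Av98}. The resolution $F$ is a graded-commutative DG algebra whose elements of odd degree have square zero. The algebra $E=H(\Hom_R(F,F))$ is the enveloping algebra of $\pi=\bigoplus_{i\ge1}\pi^i$, and every element of $\pi$ is represented by an $R$-linear derivation of $F$. In particular $E$ is a cocommutative Hopf algebra in which the elements of $\pi$ are primitive.

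A Lie subalgebra $L\subset\pi$ is understood to be graded and to contain the squares of its odd elements. Its enveloping algebra $U(L)$ is the Hopf subalgebra of $E$ generated by $L$. If $N\subset L$ are Lie subalgebras, then by the Poincar\'e--Birkhoff--Witt theorem $U(L)$ is free as a left and as a right $U(N)$-module. A basis consists of the ordered monomials in a homogeneous basis of a complement of $N$ in $L$, where no odd element is repeated.

We call $L$ \emph{free} if $U(L)$ is a tensor algebra. As for any connected graded algebra, this means that $\Tor_2^{U(L)}(k,k)=0$, or equivalently that $k$ has projective dimension at most $1$. In that case every minimal set of homogeneous generators is a set of free generators, so free generators can be chosen in $L$. Restricting a free resolution of $k$ shows that a Lie subalgebra of a free one is free.

For a graded module $M$ we set $M(i)^j=M^{i+j}$. We need a standard property of Hopf algebras.

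\begin{lem}\label{hopf}
Let $A=U(L)$, and let $Y$ be a finite-dimensional graded $A$-module with $k$-dual $Y^*$. Then $\Ext_A^i(Y,A)\cong\Ext_A^i(k,A)\otimes_kY^*$ as graded vector spaces, for every $i$.
\end{lem}

\begin{proof}
Let $A$ act on tensor products and on $\Hom_k$ through its comultiplication and antipode. If $Z$ is a finite-dimensional graded module, then $A\otimes_kZ$ is free on a homogeneous basis of $1\otimes Z$, as one sees by filtering $Z$ by degree. Thus a free resolution $G$ of $k$ gives a free resolution $G\otimes_kY$ of $Y$, and
$$\Hom_A(G\otimes_kY,A)\cong\Hom_A(G,A\otimes_kY^*)\cong\Hom_A(G,A)\otimes_kY^*.$$
The first isomorphism is adjunction, and the second holds because $A\otimes_kY^*$ is free.
\end{proof}

\begin{lem}\label{cyclic}
Let $L=N\oplus ku$ be a finitely generated Lie subalgebra of $\pi$, where $N$ is an ideal of $L$ that is free and $u$ has even degree. Set $A=U(L)$. Then $\Ext_A^2(k,A)$ is a finitely generated right $A$-module, and it vanishes only if $L$ is free.
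\end{lem}

\begin{proof}
The left ideal $AN$ is two-sided, and $A/AN=A\otimes_{U(N)}k$ is the polynomial ring $k[u]$. It has projective dimension at most $1$ as a left $A$-module because $N$ is free. Let $V=\Tor_1^A(k,k[u])$, a non-negatively graded right $k[u]$-module. From
$$0\lto k[u](-|u|)\stackrel{u}{\lto}k[u]\lto k\lto0$$
we obtain $\Tor_i^A(k,k)=0$ for $i\ge3$ and an exact sequence
$$0\lto\Tor_2^A(k,k)\lto V(-|u|)\stackrel{u}{\lto}V\lto\Tor_1^A(k,k).$$
The last term is finite-dimensional since $L$ is finitely generated. Hence $V$ is finitely generated over $k[u]$, and so $\Tor_2^A(k,k)$ is finite-dimensional.

The minimal free resolution of $k$ therefore has the form $0\to G_2\to G_1\to G_0$ with all $G_i$ of finite rank. The module $\Ext_A^2(k,A)$ is a quotient of $\Hom_A(G_2,A)$, and by minimality and Nakayama's Lemma it vanishes only if $G_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
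The additive functor $\Ext_R(-,k)$ takes $\syz_i^R(k)$ to the graded left $E$-module $E^{\ge i}(i)$, which is a first syzygy of $Y_i=(E/E^{\ge i})(i)$. So the finite-dimensional $E$-modules
$$Y=\bigoplus_{i=0}^nY_i^{a_i}\qquad\text{and}\qquad Y'=\bigoplus_{i=0}^nY_i^{b_i}$$
have isomorphic first syzygies. Let $L$ be any Lie subalgebra of $\pi$ and let $A=U(L)$. As $E$ is free over $A$, we obtain isomorphisms of graded vector spaces
\begin{equation}\label{same}
\Tor_2^A(k,Y)\cong\Tor_2^A(k,Y'),\qquad\Ext^2_A(Y,A)\cong\Ext_A^2(Y',A).
\end{equation}

On the other hand, $Y$ and $Y'$ have different Hilbert series. To see this, let $i$ be the largest index with $a_i\ne b_i$. Counting minimal generators on both sides of the given isomorphism shows that $i\ge1$. Now $Y_i$ has dimension $1$ in degree $-i$, while $Y_j$ vanishes in that degree for $j<i$. So the dimensions of $Y$ and $Y'$ in degree $-i$ differ by $a_i-b_i$. Since $\mathbb Z((t))$ is a domain, we conclude:
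\begin{enumerate}[label={$(*)$}]
\item If a graded vector space $W$ is bounded below and finite-dimensional in each degree, and if $W\otimes Y\cong W\otimes Y'$ or $W\otimes Y^*\cong W\otimes Y'^*$, then $W=0$.
\end{enumerate}

First take $L=\pi^{\ge n}$. The augmentation ideal of $A$ lies in $E^{\ge n}$, so it annihilates $Y$ and $Y'$. Hence $\Tor_2^A(k,Y)=\Tor_2^A(k,k)\otimes Y$, and likewise for $Y'$. The space $\Tor_2^A(k,k)$ is non-negatively graded and finite-dimensional in each degree, because $A$ is. By \eqref{same} and $(*)$ it vanishes. Thus $\pi^{\ge n}$ is free.

Next let $L=N\oplus ku$, where $N$ is an ideal of $L$ that is free and $u$ has even degree. We claim that $L$ is free. It is the directed union of its finitely generated Lie subalgebras $L'$ containing $u$, and each $L'=(L'\cap N)\oplus ku$ satisfies the same hypothesis. Since $\Tor_2(k,k)$ commutes with directed unions of augmented algebras, we may assume that $L$ is finitely generated. By Lemma~\ref{cyclic}, $W=\Ext_A^2(k,A)$ is bounded below and finite-dimensional in each degree. Lemma~\ref{hopf}, \eqref{same} and $(*)$ give $W=0$, and the claim follows from Lemma~\ref{cyclic}.

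Finally, let $u_1,\dots,u_s$ be a homogeneous basis of $\bigoplus_{2j<n}\pi^{2j}$ with $|u_1|\ge\dots\ge|u_s|$. Set $L_0=\pi^{\ge n}$ and $L_p=L_{p-1}\oplus ku_p$. The bracket of two homogeneous elements of $L_p$ either lies in $\pi^{\ge n}$ or has even degree greater than $|u_p|$, so it lies in $L_{p-1}$. The odd elements of $L_p$ lie in $\pi^{\ge n}$, as do their squares. Thus $L_p$ is a Lie subalgebra containing $L_{p-1}$ as an ideal. By the claim and induction, $L_s=\pi^{\ev}+\pi^{\ge n}$ is free.
\end{proof}

\section{Virtually Golod rings that are not Golod}\label{sec4}

In this section $k$ is a field of characteristic different from $2$ and $S=k[x_1,\dots,x_4]$. We construct rings whose only nonzero products in Koszul homology come from a truncated polynomial ring on classes of degree $2$. The starting point was De Stefani's non-Golod ideal $(x_1,\dots,x_4)(x_1^2,\dots,x_4^2)$ \cite{DS16}, which contains the smallest of our ideals.

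Fix $r\ge1$. Set $d=6r-4$ and $p_i=3i-2$ for $1\le i\le r$, so that $1\le p_i\le d/2$. Consider the monomials of degree $d$
$$a_i=x_1^{d-p_i}x_2^{p_i},\qquad b_i=x_2^{p_i}x_3^{d-p_i},\qquad c_i=x_3^{p_i}x_4^{d-p_i},$$
and the forms of degree $d+1$
\begin{align*}
g_{i1}&=-a_ix_2,&g_{i2}&=a_ix_1-b_ix_3,\\
g_{i3}&=b_ix_2-c_ix_4,&g_{i4}&=c_ix_3.
\end{align*}
Let $I$ be generated by the $g_{ij}$, by the monomials of degree $2d$ other than the $a_ic_j$ with $i\le j$, and by all monomials of degree $2d+1$. Set $R=S/I$. By a \emph{pair} we mean one of the sets $\{x_1,x_2\}$, $\{x_2,x_3\}$, $\{x_3,x_4\}$.

\begin{lem}\label{strand}
With this notation$\,:$
\begin{enumerate}[label={\rm(\alph*)}]
\item The monomials $a_ic_j$ with $i\le j$ form a basis of $R_{2d}$.
\item For $j=1,2,3,4$ the space $\Tor_j^S(R,k)_{j+d}$ has dimension $4r,r,0,0$, respectively, and $\Tor_j^S(R,k)_{j+m}=0$ for $m<d$.
\end{enumerate}
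\end{lem}

\begin{proof}
\noindent{\bf(a):} Each monomial occurring in one of the $g$'s has degree $d+1$ in some pair. It cannot divide any $a_ic_j$, which has degree at most $d$ in every pair.

\smallskip
\noindent{\bf(b):} The ideal $I$ is generated in degrees $\ge d+1$, which gives the vanishing for $m<d$. Since $2d>d+1$, the $g_{ij}$ span $I_{d+1}$. Give $x_1,x_4$ weight $1$ and $x_2,x_3$ weight $0$. Up to sign, the terms of highest weight of the $g_{ij}$ are the $4r$ distinct monomials $a_ix_2$, $a_ix_1$, $c_ix_4$, $c_ix_3$. So the $g_{ij}$ are linearly independent.

Multiplying $a_ix_1$ and $a_ix_2$ by the variables gives seven monomials, in which the exponent of $x_2$ lies between $p_i$ and $p_i+2$. The same holds for $c_ix_3$ and $c_ix_4$, with $x_3$ in place of $x_2$. Altogether we obtain $14r$ distinct monomials of positive weight, each the term of highest weight of some $x_lg_{ij}$. The span of the $x_lg_{ij}$ also contains the $r$ monomials
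$$b_ix_2x_3=-x_1g_{i1}-x_2g_{i2}$$
of weight $0$, so its dimension is at least $15r$. The space of linear relations on the $g_{ij}$ therefore has dimension at most $r$, and the relations $\sum_jx_jg_{ij}=0$ form a basis of it. They involve disjoint sets of generators, so they are independent over $S$, and the linear strand of the resolution of $I$ ends there.
\end{proof}

Write $K=R\otimes_k\bigwedge(X_1,\dots,X_4)$ with $\partial X_j=x_j$, and set
$$z_i=a_iX_1X_2+b_iX_2X_3+c_iX_3X_4\in K_2.$$
These are cycles, because $\partial z_i=\sum_jg_{ij}X_j=0$.

\begin{lem}\label{model}
The $k$-subalgebra $B$ of $K$ generated by $z_1,\dots,z_r$ is a polynomial ring in $r$ variables modulo the cube of its homogeneous maximal ideal. There is a graded space of cycles $Y\subset\m K_{>0}$ such that $B\oplus Y$ maps isomorphically onto $H(K)$ and $Y\cdot Y=Y\cdot B_{>0}=0$.
\end{lem}

\begin{proof}
We have $z_iz_j=(a_ic_j+a_jc_i)X_1X_2X_3X_4$. The coefficient is $a_ic_j$ for $i<j$ and $2a_ic_i$ for $i=j$. By Lemma~\ref{strand}(a) the $z_iz_j$ with $i\le j$ are linearly independent in $K_4$, which contains no nonzero boundaries. It follows that a nonzero linear combination of the $z_i$ has nonzero square in $H(K)$. As $K_6=0$, this proves the assertion about $B$ and shows that $B$ embeds in $H(K)$.

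Say that an element of $K$ has \emph{order} $m$ if its coefficients lie in $R_m$. The part of $H_j(K)$ of order $m$ is $\Tor_j^S(R,k)_{j+m}$. By Lemma~\ref{strand}(b), $H_{>0}(K)$ lies in orders $\ge d$. Its part of order $d$ has a basis given by the $z_i$ and by the following cycles, which correspond to the $g_{ij}$:
\begin{align*}
y_{i1}&=-\frac{a_ix_2}{x_1}X_1,&y_{i2}&=\frac{a_ix_1}{x_2}X_2-b_iX_3,\\
y_{i3}&=b_iX_2-\frac{c_ix_4}{x_3}X_3,&y_{i4}&=\frac{c_ix_3}{x_4}X_4.
\end{align*}
Up to sign, every coefficient of a $y$ or a $z$ is a monomial of degree $d$ in the variables of one pair. Since $a_ic_j$ involves all four variables, a product of two such monomials equals $a_ic_j$ only if the factors are $a_i$ and $c_j$. No coefficient of a $y$ is one of the $a$'s or $c$'s, because the $p_i$ are all congruent modulo $3$. Hence each $y_{ij}$ annihilates all the $y$'s and all the $z$'s.

Complete the $z_i$, the $z_iz_j$ and the $y_{ij}$ to a set of representatives of a basis of $H_{>0}(K)$, using cycles of order $>d$. These new cycles annihilate every element of order $\ge d$, as $R_{>2d}=0$. Let $Y$ be the span of the new cycles and the $y_{ij}$.
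\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Since $[z_1]^2\ne0$, Proposition~\ref{serre}(b) shows that $R$ is not Golod. Let $C$ be obtained from $K$ by adjoining variables $T_1,\dots,T_r$ of degree $3$ with $\partial T_i=z_i$, and let $\Lambda$ be the exterior algebra over $k$ on the $T_i$. Filtering by the number of $T$'s shows that the inclusion
$$(B\otimes_k\Lambda)\oplus(Y\otimes_k\Lambda)\lto C$$
is a quasi-isomorphism. The second summand has zero differential. The first is the Koszul complex of $B$ on $z_1,\dots,z_r$. Comparing it with the Koszul complex of a polynomial ring, we see that its homology, apart from $k\cdot1$, is represented by cycles in $B_4\otimes\Lambda$. So $H_{>0}(C)$ is represented by cycles in $(B_4\oplus Y)\otimes\Lambda$. This space lies in $\m C$ and has square zero. By Lemma~\ref{criterion} the complex $C$ is Golod, so $R$ is virtually Golod.

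Let $\gamma_j$ be the Betti numbers of $B$ over the polynomial ring in $r$ variables, and let $Y(t)$ be the Hilbert series of $Y$. We have shown that $P=N_C/D_C$, where $N_C=(1+t)^4(1+t^3)^r$ and
\begin{equation}\label{denominator}
D_C=1-t^5\sum_{j\ge1}\gamma_jt^{3j}-t\,Y(t)(1+t^3)^r.
\end{equation}
Let $\zeta\in\mathbb C$ be a primitive sixth root of unity. Since $\sum_{j\ge1}(-1)^j\gamma_j=-1$, we get $D_C(\zeta)=1+\zeta^5\ne0$. Thus $P$ vanishes to order $r$ at both primitive sixth roots of unity. Whenever $P$ is written as a quotient of polynomials, the numerator therefore has degree at least $2r$.

By Proposition~\ref{serre}(c) and the Krull--Schmidt theorem, the syzygies of $k$ have finitely many indecomposable summands $M_1=k,M_2,\dots,M_\nu$, and $\syz_1^R(M_j)\cong\bigoplus_iM_i^{m_{ij}}$ for a $\nu\times\nu$ matrix $\Phi=(m_{ij})$. If $\mu$ is the row vector listing the numbers of generators of the $M_i$, then $P$ is the first entry of $\mu(1-t\Phi)^{-1}$. Cramer's rule writes this with a numerator of degree at most $\nu-1$. Hence $\nu\ge2r+1$.
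\end{proof}

\begin{ex}\label{small}
For $r=1$ we obtain the ring displayed in the introduction. Its Hilbert function is $1,4,10,16,1$, and its Hilbert series times $(1-t)^4$ is
$$1-4t^3-18t^4+56t^5-48t^6+12t^7+t^8.$$
The part of $H(K)$ of order $4$ is spanned by $z_1^2$. Indeed, if $X_J$ is a product of some of the $X$'s that omits $X_i$, then $x_1x_2x_3x_4X_J$ is the boundary of $(x_1x_2x_3x_4/x_i)X_iX_J$. Together with Lemma~\ref{strand}(b), this shows that the parts of $H_1,\dots,H_4$ of order $3$ have dimensions $19,56,48,12$. So $Y(t)=23t+56t^2+48t^3+12t^4$, and \eqref{denominator} gives
$$(h_1(C),\dots,h_7(C))=(23,56,48,35,56,48,13).$$
As $\ell(C)=7$, the formula for $\syz_8^R(k)$ in the introduction is a case of \eqref{rec}.
\end{ex}

\begin{ex}\label{fiber}
Keep $r=1$ and let $R'=R[v_1,\dots,v_4]/(x_iv_j,\,v_iv_j)_{i,j}$. This ring has embedding dimension $8$. It is not Golod, because $K$ is a DG algebra retract of its Koszul complex. For a finitely generated $R$-module $M$ with $\mu(M)$ minimal generators we have $\syz_1^{R'}(M)\cong\syz_1^R(M)\oplus k^{4\mu(M)}$. By induction,
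$$\syz_i^{R'}(k)\cong\syz_i^R(k)\oplus\bigoplus_{j=1}^i\syz_{i-j}^{R'}(k)^{4\beta_{j-1}}.$$
Form the series $\sigma=\sum[\syz_i^R(k)]t^i$ and $\sigma'=\sum[\syz_i^{R'}(k)]t^i$, with coefficients in the free abelian group on the indecomposable $R'$-modules. Then $\sigma=(1-4tP)\sigma'$, so
$$(D_C-4tN_C)\,\sigma'=D_C\,\sigma.$$
The right side is a polynomial of degree at most $7$ by \eqref{rec}. The polynomial $D_C-4tN_C$ has constant term $1$ and no other positive coefficient. Hence for $i\ge8$ the module $\syz_i^{R'}(k)$ is a direct sum of copies of earlier syzygies. In particular $\syz_9^{R'}(k)$ is a direct sum of copies of $\syz_0^{R'}(k),\dots,\syz_7^{R'}(k)$.
\end{ex}

\section{Proof of Theorem \ref{main} and applications}\label{sec5}

We return to an arbitrary local ring and the notation of Section~\ref{sec3}.

\begin{lem}\label{kernel}
Let $A\subset E$ be a tensor algebra on a set $\mathcal W$ of homogeneous elements, and suppose that $E$ is a free right $A$-module of finite rank. Represent each $w\in\mathcal W$ by a morphism $\tilde w\colon F\to\Sigma^{|w|}F$. The $\tilde w$ are the components of a map $\theta$ in an exact sequence
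\begin{equation}\label{theta}
0\lto C\lto F\stackrel{\theta}{\lto}\bigoplus_{w\in\mathcal W}\Sigma^{|w|}F\lto0,
\end{equation}
where $C$ is a finite free complex with $\Hom_R(C,k)=E\otimes_Ak$.
\end{lem}

\begin{proof}
There are only finitely many $w$ of each degree, so the target of $\theta$ has finite rank in each degree. Identify $E$ with $\Hom_R(F,k)$. Then $\Hom_R(\theta,k)$ is the map $(x_w)\mapsto\sum x_ww$. Applying the exact functor $E\otimes_A-$ to
$$0\lto\bigoplus_wA(-|w|)\lto A\lto k\lto0$$
shows that this map is injective with cokernel $E\otimes_Ak$, which is finite-dimensional. By Nakayama's Lemma $\theta$ is surjective, hence split in each degree, and the assertions follow.
\end{proof}

\begin{prop}\label{tate}
Let $n\ge2$. If $L=\pi^{\ev}+\pi^{\ge n}$ is free, then $R$ has a Golod exterior Tate complex with $\dim_k\pi^j$ variables in each odd degree $j<n$ and no other variables.
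\end{prop}

\begin{proof}
Let $u_1,\dots,u_q$ be a homogeneous basis of the sum of the $\pi^j$ with $j<n$ odd, ordered so that $|u_1|\le\dots\le|u_q|$. The $2^q$ ordered products of distinct $u_i$ form a basis of $E$ over $A=U(L)$. Apply Lemma~\ref{kernel} with $\mathcal W\subset L$, choosing the $\tilde w$ to be derivations of $F$. Then $C=\bigcap\ker\tilde w$ is a DG subalgebra of $F$, free of rank $2^q$ over $R$.

The $u_j$ are linearly independent in $\Hom_R(C,k)$, so there are $T_i\in C$ of degree $|u_i|$ with $u_j(T_i)=\delta_{ij}$. Represent $u_j$ by a derivation $\tilde u_j$. For $i\le j$ the element $\tilde u_j(T_i)$ has degree $\le0$, so it is congruent to $\delta_{ij}$ modulo $\m F$. The Leibniz rule gives
$$\tilde u_j(T_1\cdots T_j)\equiv\pm T_1\cdots T_{j-1}\pmod{\m F}.$$
By induction $T_1\cdots T_q\notin\m F$. Every nonzero ideal of a finite-dimensional exterior algebra over $k$ contains the product of all the variables. So the map $\bigwedge_R(T_1,\dots,T_q)\to C$ is injective modulo $\m$. Both sides are free of rank $2^q$, and hence it is an isomorphism.

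All elements of $\mathcal W$ have degree at least $2$. The homology sequence of \eqref{theta} therefore shows that $H_0(C)=k$, and that for $j\ge1$ there are exactly $h_j(C)$ elements of degree $j+1$ in $\mathcal W$. Thus $C$ is an exterior Tate complex. Counting ranks in \eqref{theta} gives $P=N_C+(1-D_C)P$, so $C$ is Golod.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\noindent$(1)\Rightarrow(2)$ Suppose that $\nu$ indecomposable modules suffice, and choose decompositions of $\syz_0^R(k),\dots,\syz_\nu^R(k)$. The resulting $\nu+1$ vectors of multiplicities are linearly dependent in $\mathbb Z^\nu$.

\noindent$(2)\Rightarrow(3)$ This is Theorem~\ref{free}; we may take $n\ge2$ by appending zero multiplicities.

\noindent$(3)\Rightarrow(4)$ Take the subalgebra $U(\pi^{\ev}+\pi^{\ge n})$, as in the proof of Proposition~\ref{tate}.

\noindent$(4)\Rightarrow(1)$ Combine Lemmas~\ref{kernel} and~\ref{tail}.

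\noindent$(3)\Rightarrow(5)$ This is Proposition~\ref{tate}.

\noindent$(5)\Rightarrow(1)$ This is Proposition~\ref{serre}(c), which also gives \eqref{rec}.
\end{proof}

Condition (3) is unaffected by completion, and complete rings have the Krull--Schmidt property. So the conditions of Theorem~\ref{main} also hold whenever all syzygies of $k$ are direct summands of direct sums of copies of one finitely generated module.

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Suppose that every indecomposable summand of $\syz_n^R(k)$ occurs in an earlier syzygy. Taking syzygies and using the Krull--Schmidt theorem, we see that the same is true for all larger $n$. Then $k$ has finite syzygy type, so $R$ is virtually Golod.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
One implication is \cite[Theorem 1.1]{CDEKPU}. For the other, assume that $k$ has finite syzygy type.

\smallskip
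\noindent{\bf(a):} Choose a Golod exterior Tate complex $C$ with as few variables as possible, and use the notation of Lemma~\ref{chain}. We must show that $r=0$. If not, write $C'=C^{(r-1)}$ and $z=z_r=\partial T$.

Express $z=\sum_i\omega_i$ as a sum of multiples of monomials in the variables of $C'$. Each monomial has positive even degree, so it contains at least two variables. Hence $\omega_i^2=0$ and, by the Leibniz rule, $\omega_i\,\partial\omega_i=0$. It follows that $z^{(2)}=\sum_{i<j}\omega_i\omega_j$ satisfies $z^2=2z^{(2)}$ and $\partial z^{(2)}=z\,\partial z=0$. Since $2$ annihilates $H(C')$, we have $z^2=\partial b$ for some $b\in C'$.

Now $zT-b$ is a cycle of $C$. If $y\in C'$ is a cycle of positive degree, then $y(zT-b)$ is a boundary in $C$ by Proposition~\ref{serre}(b). Passing to $C/C'\cong C'T$ shows that $yz$ is a boundary in $C'$. Thus $Z_r=0$, and Lemma~\ref{chain} gives $N_{C'}/D_{C'}=N_C/D_C$. So $C'$ is Golod, contradicting the choice of $C$.

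\smallskip
For the other cases let $g(R)$ be the global dimension of $A=U(\pi^{\ge2})$. We claim that $R$ is Golod if $g=g(R)$ is finite. Let $L$ be a free Lie algebra as in Theorem~\ref{main}(3). The $A$-module $M=A\otimes_{U(L)}k$ has projective dimension at most $1$. It is nonzero and finite-dimensional, so it contains a shifted copy of $k$. As $\Tor_g^A(k,-)$ is left exact, $\Tor_g^A(k,M)\ne0$, and so $g\le1$. Hence $\pi^{\ge2}$ is free, and $K$ is Golod by Proposition~\ref{tate} with $n=2$.

It remains to see that $g(R)$ is finite in cases (b) and (c). The Lie algebra $\pi^{\ge2}$ does not change under completion, or on factoring out a nonzerodivisor in $\m\setminus\m^2$. If $Q\to Q'$ is a surjective Golod homomorphism of local rings of the same embedding dimension, then $\pi^{\ge2}(Q')\to\pi^{\ge2}(Q)$ is surjective with free kernel \cite{Av86}. In that case the Hochschild--Serre spectral sequence gives $g(Q')\le g(Q)+1$.

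\smallskip
\noindent{\bf(b):} By \cite[Section 6]{AKM} the completion of $R$ is the target of such a homomorphism from a complete intersection $Q$. The algebra $U(\pi^{\ge2}(Q))$ is a polynomial ring in finitely many variables, so $g(Q)$ is finite.

\smallskip
\noindent{\bf(c):} For monomial ideals we use the reduction in \cite{Ba82}. After discarding the variables that lie in the ideal and polarizing, we may assume that the ideal is generated by squarefree monomials of degree at least $2$. The ring is then obtained from $k$ by repeating two steps: adjoin a variable $x$ and localize, to get a ring $Q$; then pass to $Q/xJ$ for a proper ideal $J$. The first step does not change $g$. The second is a Golod homomorphism. Indeed, let $G$ be the minimal DG algebra resolution of $k$ over $Q$, and choose $T\in G_1$ with $\partial T=x$. Then $H_{>0}(G/xJG)$ is represented by the elements $Tc$, where $c$ is a cycle of $JG$. These have coefficients in the maximal ideal, and all their products vanish.

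If $R$ is the localization of a Koszul algebra $B$, then $E$ is the quadratic dual of $B$, and the minimal resolution of the right $E$-module $k$ is the Priddy complex $B^*\otimes_kE$, where $B^*$ is the graded dual \cite[Chapter 2]{PP}. The module $E\otimes_Ak$ is the exterior algebra $\Lambda$ on $\pi^1$. Thus $\Tor^A(k,k)=\Tor^E(k,\Lambda)$ is the homology of $B^*\otimes_k\Lambda$. This complex is the graded dual of the Koszul complex of $B$, so its total homology is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{late}]
We may assume that $R$ is not regular, so that all $\beta_m$ are positive. Taking syzygies shows that \eqref{golodrec} holds for all large $i$. By Theorem~\ref{main} there is a Golod exterior Tate complex $C$, and \eqref{rec} holds for all large $i$ as well.

Each of $D_K$ and $D_C$ has a unique positive root. Both recurrences have non-negative coefficients, so by induction on $m$ the number $\beta_m$ lies between two positive constant multiples of $\rho^{-m}$, where $\rho$ is either root. Hence the two roots coincide. Lemma~\ref{chain} gives
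$$\frac{D_C}{N_C}=\frac{D_K}{N_K}+t(1+t)\sum_{p=1}^r\frac{Z_p}{N_{C^{(p)}}}.$$
The polynomials $Z_p$ have non-negative coefficients, so setting $t=\rho$ shows that they are all zero. Thus $N_K/D_K=N_C/D_C=P$.
\end{proof}

Finally, finiteness for $k$ controls the Betti numbers $\beta_i(M)$ of every module. For Golod rings, their eventual growth is due to Lescot \cite{Le90}.

\begin{cor}\label{modules}
Suppose that $k$ has finite syzygy type, and let $C$ be a Golod exterior Tate complex. For every finitely generated $R$-module $M$ and every $i\ge\ell(C)+2$,
$$\beta_i(M)=\sum_{j=1}^{\ell(C)}h_j(C)\,\beta_{i-j-1}(M).$$
If $R$ is neither regular nor a hypersurface, then there is a real number $\lambda>1$ such that $\beta_{i+1}(M)/\beta_i(M)$ tends to $\lambda$ for every $M$ of infinite projective dimension.
\end{cor}

\begin{proof}
For the first assertion apply $\Tor_1^R(M,-)$ to \eqref{rec}, with $i-1$ in place of $i$. For the second, note that $h_1(C)=h_1(K)\ge2$, so the positive root $1/\lambda$ of $D_C$ is less than $1$. Since $R$ is not regular, the Euler characteristic $D_K(-1)$ of $H(K)$ is zero, and so $D_C(-1)=0$ by Lemma~\ref{chain}. Hence $h_j(C)\ne0$ for some even $j>0$. The integers $j+1$ with $j>0$ and $h_j(C)\ne0$ therefore have greatest common divisor $1$, and the Perron--Frobenius theorem applies to the companion matrix of the recurrence.
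\end{proof}

\end{document}
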